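\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{amssymb}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Quadratic twists with a non-trivial point]{The number of quadratic twists with a non-trivial integral or rational point}
\author{Claude}
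\date{Autonomous unpublished manuscript}
\keywords{hyperelliptic curve, quadratic twist, integral point, squarefree value}

\begin{document}
\begin{abstract}
Let $f\in\Z[x]$ be separable, and let $m$ be the largest degree of an irreducible factor of $f$. Assuming the $abc$ conjecture, we prove Granville's conjectured asymptotic formula for the number of twists $Dy^2=f(x)$ with a non-trivial integral point when $\deg f>8m$, and with a non-trivial rational point when $\deg f>12m$. The main ingredient is an unconditional power saving, valid in every degree, for the number of $x\leq X$ such that $f(x)$ is divisible by the square of a prime of size $X$. It also shows that $abc$ gives a power-saving error term for the squarefree values of every separable polynomial and binary form.
\end{abstract}

\maketitle

\section{Introduction}
Let $f\in\Z[x]$ be a separable polynomial of degree $2g+1$ or $2g+2$, where $g\geq 1$. The curve $y^2=f(x)$ has genus $g$, and its quadratic twists are
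\begin{equation}\label{eq:twist}
C_D: Dy^2=f(x),
\end{equation}
with $D$ a squarefree integer. A rational root of $f$ gives a point on every twist, so we only consider the \emph{non-trivial} points
\[
C_D^*(\Q)\coloneqq\{(x,y)\in\Q^2: Dy^2=f(x),\ y\neq0\},\qquad C_D^*(\Z)\coloneqq C_D^*(\Q)\cap\Z^2 .
\]
We order the twists by $|D|$ and put
\[
\D_N\coloneqq\{D\in\Z: D\text{ squarefree},\ 1\leq|D|\leq N\}.
\]
Granville predicted how many twists have such a point.

\begin{conjecture}[Granville~\cite{Gtwists}]\label{conj:G}
There are constants $\kappa_f,\kappa_f'>0$ such that
\begin{align}
\#\{D\in\D_N: C_D^*(\Z)\neq\varnothing\}&\sim\kappa_f N^{\frac1{\deg f}},\label{eq:conjZ}\\
\#\{D\in\D_N: C_D^*(\Q)\neq\varnothing\}&\sim\kappa_f' N^{\frac1{g+1}}\qquad\text{if }g\geq2.\label{eq:conjQ}
\end{align}
\end{conjecture}

Chan~\cite{Chan} stated a version for integral points on the Weierstrass models of the twists of an elliptic curve, with exponent $\frac12$, and proved that almost all congruent number curves have no non-torsion integral point. Browning and Chan~\cite{BC} treated other elliptic curves. For $g\geq 2$, Barcau and Turcas~\cite{BT} showed that $C_D^*(\Q)$ is almost always empty. These results save a power of $\log N$. Stewart and Top~\cite{ST} proved a lower bound within $(\log N)^2$ of~\eqref{eq:conjQ}. Much stronger upper bounds follow from the $abc$ conjecture.

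\begin{theorem}[Granville~\cite{Gtwists}]\label{thm:Granville}
Assume the $abc$ conjecture. Then the left side of~\eqref{eq:conjZ} is $\ll N^{\frac1{\deg f-2}+\epsilon}$, and the left side of~\eqref{eq:conjQ} is $\ll N^{\frac1{g-1}+\epsilon}$.
\end{theorem}

Under the same hypothesis, Granville obtained the asymptotic formulas when $f$ is a product of sufficiently many linear factors over $\Q$. Our main result allows irreducible factors whose degree is as large as a fixed fraction of $\deg f$.

\begin{theorem}\label{thm:main}
Assume the $abc$ conjecture. Let $m$ be the largest degree of an irreducible factor of $f$ over $\Q$. Then~\eqref{eq:conjZ} holds if $\deg f>8m$, and~\eqref{eq:conjQ} holds if $\deg f>12m$. Moreover, with no restriction on $m$, we have
\begin{align*}
\sum_{D\in\D_N}\#C_D^*(\Z)&\ll N^{\frac1{\deg f}}+N^{(1-\frac1{4m})\frac{1}{\deg f-2}+\epsilon},\\
\sum_{D\in\D_N}\#C_D^*(\Q)&\ll N^{\frac1{g+1}}+N^{(1-\frac1{3m})\frac1{g-1}+\epsilon}\qquad\text{if }g\geq 2.
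\end{align*}
\end{theorem}

So both exponents in Theorem~\ref{thm:Granville} are lowered for every $f$. The constants $\kappa_f,\kappa_f'$ are given in Section~\ref{sec:count}. We also obtain a higher genus analogue of the conjecture in~\cite{Chan}.

\begin{corollary}\label{cor:Weierstrass}
Assume the $abc$ conjecture. Suppose that $f$ is monic of degree $2g+1>12m$. Then the number of $D\in\D_N$ for which $y^2=D^{2g+1}f(x/D)$ has an integral point with $y\neq0$ is asymptotic to a positive constant times $N^{\frac1{g+1}}$.
\end{corollary}

Our method does not settle Conjecture~\ref{conj:G} in full. The asymptotic formulas are not reached when $f$ is irreducible, or in genus $1$.

The difficulty in Conjecture~\ref{conj:G} comes from values of $f$ with a very large square factor. For integers $|x|\leq X$, the squares $p^2\mid f(x)$ with $p\leq X^{1-\epsilon}$ can be counted by congruences, and those with $p\geq X^{1+\epsilon}$ are excluded by $abc$. The primes of size about $X$ remain. Granville~\cite{Gabc} deduced from $abc$ that they affect $o(X)$ values of $x$, and Murty and Pasten~\cite{MP} refined this to save a small power of $\log X$. Conjecture~\ref{conj:G} requires us to save a power of $X$. As far as we know, such a saving has only been available in small degrees; see~\cite{Greaves,Reuss}, and~\cite{OpenAI} for recent work on quartics. We prove one in every degree, without using $abc$.

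To treat integral and rational points together, take $\nu\in\{1,2\}$ and set $\X_1=\Z$, $\X_2=\Q$. We always write $x=u/v$ in lowest terms with $v\geq1$, and define
\[
H(x)\coloneqq\max\{|u|,v\},\qquad \X_\nu(X)\coloneqq\{x\in\X_\nu:H(x)\leq X\}.
\]
Then $\#\X_\nu(X)\asymp X^\nu$. Put
\[
\delta=\delta_\nu(m)\coloneqq\begin{cases}1/(4m)&\text{if }\nu=1,\\ 1/(3m)&\text{if }\nu=2.\end{cases}
\]

\begin{theorem}\label{thm:primes}
Let $G\in\Z[U,V]$ be a binary form of degree $m$ that is irreducible over $\Q$. For all $X,Y\geq1$, the number of $x\in\X_\nu(X)$ such that $p^2\mid G(u,v)$ for some prime $Y<p\leq2Y$ is
\[
\ll_{G,\epsilon}\frac{X^\nu}{Y}+(X^\nu+Y)^{1-\delta+\epsilon}.
\]
\end{theorem}

\begin{corollary}\label{cor:sqfree}
Assume the $abc$ conjecture, and let $m\geq2$. Let $F\in\Z[U,V]$ be a separable binary form whose irreducible factors have degree at most $m$. Then
\[
\#\{x\in\X_\nu(X):F(u,v)\text{ is squarefree}\}=c_{F,\nu}X^\nu+O\big(X^{\nu(1-\delta)+\epsilon}\big)
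\]
for some constant $c_{F,\nu}\geq0$. In particular, the squarefree values of a separable polynomial of degree $m$ are counted with error $O(X^{1-\frac1{4m}+\epsilon})$.
\end{corollary}

The proof is arranged as follows. In Section~\ref{sec:det}, we represent a prime $p$ by an algebraic integer in the field of a root of $G$, and sort these integers into short segments $\{s-\gamma:s\in\Z,\ |s|\leq K\}$. We show that the pairs $(s,x)$ coming from one segment lie on a curve of bounded degree. Factorising in this field is an idea of Nair~\cite{Nair}. It has been combined with the determinant method of Bombieri--Pila~\cite{BP} and Heath-Brown~\cite{HB} in~\cite{HBsq,Reuss,OpenAI}. Our determinant is built from partial fractions in $s$. The key point is that it is divisible by a high power of the discriminant of $\gamma$, and this makes the method work in every degree.

In Section~\ref{sec:curves}, we count the points on the auxiliary curves and prove Theorem~\ref{thm:primes}. In Section~\ref{sec:squares}, we bring in $abc$ to handle arbitrary square divisors. In Section~\ref{sec:tail}, we show that points of large height are negligible. In Section~\ref{sec:count}, we count the remaining points and determine how many lie on the same twist.

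Implied constants may depend on the fixed polynomials and on $\epsilon>0$, whose value may change from line to line.

\section{A determinant of partial fractions}\label{sec:det}
We first record the elementary estimate. Let $\omega(d)$ be the number of prime factors of $d$.

\begin{lemma}\label{lemma:trivial}
Let $F\in\Z[U,V]$ be a separable binary form. There is a constant $C$ such that, for all $d\geq 1$,
\[
\#\{x\in\X_\nu(X):d^2\mid F(u,v)\}\ll C^{\omega(d)}\left(\frac{X^\nu}{d^2}+1\right).
\]
\end{lemma}
\begin{proof}
By Hensel's lemma, the number of zeros of $F$ in $\mathbb P^1(\Z/q\Z)$ is bounded as $q$ runs over prime powers. So the pairs $(u,v)$ lie in at most $C^{\omega(d)}$ lattices of index $d^2$. For $\nu=1$, each lattice gives at most one class of $u$ modulo $d^2$. For $\nu=2$, order the pairs in one lattice by their angle. Consecutive pairs form triangles with the origin. These have area at least $d^2/2$ and disjoint interiors, and they lie in a box of area $2X^2$.
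\end{proof}

By Lemma~\ref{lemma:trivial}, the count in Theorem~\ref{thm:primes} is $\ll X^\nu/Y+Y$. In proving that theorem, we may therefore assume that $Y$ is sufficiently large in terms of $G$ and $\epsilon$, and that
\begin{equation}\label{eq:Yrange}
Y\geq X^{\nu(1-\delta)}.
\end{equation}
If $m=1$, then $p^2>|G(u,v)|$, so at most one $x$ is counted. Assume from now on that $m\geq2$. Define
\[
P\coloneqq Y^{\frac1m},\qquad
K\coloneqq Y^{2\delta}=\begin{cases}P^{1/2}&\text{if }\nu=1,\\P^{2/3}&\text{if }\nu=2,\end{cases}
\qquad
\xi\coloneqq\begin{cases}m+\frac13&\text{if }\nu=1,\\ \frac m2+\frac14&\text{if }\nu=2.\end{cases}
\]
It follows from~\eqref{eq:Yrange} that $X\leq P^\xi$.

\subsection{Prime ideals on a segment}
Let $\theta$ be a root of $G(x,1)$, and let $L=\Q(\theta)$, with Galois closure $\widetilde L\subset\mathbb C$. Write $\alpha_1,\dots,\alpha_m$ for the images of $\alpha\in L$ under the embeddings $\sigma_1,\dots,\sigma_m$ of $L$.

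Suppose that $p^2\mid G(u,v)$ with $x\in\X_\nu(X)$ and $Y<p\leq 2Y$. As $p$ is large, $p\nmid v$ and $x$ is a simple root of $G(x,1)$ modulo $p$. Hence there is a prime ideal $\fp$ of $L$ with
\begin{equation}\label{eq:square}
\Nm\fp=p,\qquad \ord_\fp(u-\theta v)\geq2 .
\end{equation}
Since $p^2\geq X^\nu$, each $\fp$ arises from $O(1)$ values of $x$ by Lemma~\ref{lemma:trivial}. So it is enough to count the ideals $\fp$, and we fix one $x$ for each of them.

Fix integral ideals representing the ideal classes of $L$. For each $\fp$ there is a representative $\fc$ such that $\fp\fc=(\beta)$ is principal. By the unit theorem we can choose $\beta$ with
\begin{equation}\label{eq:balanced}
c_1P\leq|\beta_i|\leq c_2P\qquad(1\leq i\leq m),
\end{equation}
where $0<c_1<c_2$ are constants. As $Y$ exceeds every $\Nm\fc$, the element $\beta$ determines $\fp$, and $p$ divides $\Nm\beta$ exactly once. In particular $\beta$ lies in no proper subfield of $L$, so its conjugates are distinct.

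In an integral basis of $L$ starting with $1$, the coordinates of $\beta$ are $O(P)$. Fix the last $m-1$ coordinates and restrict the first to an interval of length $K$. This divides the elements $\beta$ into
\begin{equation}\label{eq:segments}
O(P^m/K)=O(Y/K)
\end{equation}
groups. Consider one group, and let $-\gamma$ be one of its members. Every member has the form $s-\gamma$ with $s\in\Z$ and $|s|\leq K$. The discriminant $\prod_{i<i'}(\gamma_i-\gamma_{i'})^2$ is a non-zero integer of size $P^{O(1)}$, so it has $O(1)$ prime factors greater than $Y$. We discard the $O(1)$ members whose prime $p$ divides it.

Let $\cS$ be the set of remaining integers $s$. Each $s\in\cS$ comes with its own $\fp$, $p$, $\fc$ and $x=u/v$, satisfying~\eqref{eq:square} and $(s-\gamma)=\fp\fc$.

\subsection{Divisibility by the discriminant}
Let $r$ be a positive integer, to be chosen in terms of $m$, and put $R=mr(r+1)$. For $\mathbf z=(z_1,\dots,z_m)$, consider the $R$ functions
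\[
\phi_{i,a,j}(s,u,v)\coloneqq\frac{(u-\theta_iv)^av^{r-a}}{(s-z_i)^j},\qquad 1\leq i\leq m,\quad 1\leq a\leq r,\quad 1\leq j\leq 2a .
\]
Given triples $(s_t,u_t,v_t)$ for $1\leq t\leq R$, let $\Delta(\mathbf z)$ be the determinant with entry $\phi_{i,a,j}(s_t,u_t,v_t)$ in row $t$ and column $(i,a,j)$. Define
\[
\Theta(\mathbf z)\coloneqq\Delta(\mathbf z)\prod_{i<i'}(z_i-z_{i'})^{-e},\qquad e\coloneqq\sum_{a=0}^r4a(r-a)=\frac23(r^3-r).
\]

\begin{lemma}\label{lemma:divisible}
The function $\Theta(\mathbf z)\prod_{t,i}(s_t-z_i)^{2r}$ is a polynomial in the variables $z_i,s_t,u_t,v_t$. Its coefficients lie in $\widetilde L$ and depend only on $G$ and $r$.
\end{lemma}
\begin{proof}
Clearly $\Delta(\mathbf z)\prod_{t,i}(s_t-z_i)^{2r}$ is such a polynomial. We must show that it is divisible by each $(z_i-z_{i'})^e$, and we may take $(i,i')=(1,2)$.

Write $\ell_i=u-\theta_iv$. For fixed $j$, the forms $\ell_1^av^{r-a}$ with $j/2\leq a\leq r$ are a basis for the forms of degree $r$ that are divisible by $\ell_1^{\lceil j/2\rceil}$. So are the forms $\ell_1^a\ell_2^{r-a}$ with $j/2\leq a\leq r$. The same holds with $\ell_1$ and $\ell_2$ exchanged. After invertible column operations over $\widetilde L$, the columns with $i\in\{1,2\}$ therefore become
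\[
\frac{\ell_1^a\ell_2^{r-a}}{(s-z_1)^j}\quad(1\leq j\leq 2a),\qquad
\frac{\ell_1^a\ell_2^{r-a}}{(s-z_2)^j}\quad(1\leq j\leq 2(r-a)),
\]
where $0\leq a\leq r$. For each $a$, these $2r$ functions are linear combinations of
\[
\frac{\ell_1^a\ell_2^{r-a}s^h}{(s-z_1)^{2a}(s-z_2)^{2(r-a)}}\qquad(0\leq h<2r)
\]
with coefficients in $\Z[z_1,z_2]$. Up to sign, the determinant of the coefficient matrix is the resultant of $(s-z_1)^{2a}$ and $(s-z_2)^{2(r-a)}$, which is $(z_1-z_2)^{4a(r-a)}$. So $\Delta(\mathbf z)$ is a constant times $(z_1-z_2)^e$ times a determinant whose $t$-th row still has denominator dividing $\prod_i(s_t-z_i)^{2r}$.
\end{proof}

Now take $s_1,\dots,s_R\in\cS$ with their points $u_t/v_t$, and put $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_m)$.

\begin{lemma}\label{lemma:lower}
Either $\Theta(\boldsymbol\gamma)=0$ or $|\Theta(\boldsymbol\gamma)|\gg_r1$.
\end{lemma}
\begin{proof}
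Let $\fq$ be a prime of $\widetilde L$, and suppose first that $\fq$ lies above one of $p_1,\dots,p_R$. Then the $\theta_i$ are integral at $\fq$, and the $\gamma_i-\gamma_{i'}$ are units at $\fq$. For every $t$ and $i$, we have by~\eqref{eq:square}
\[
\ord_\fq(u_t-\theta_iv_t)\geq2\ord_\fq\sigma_i(\fp_t)=2\ord_\fq(s_t-\gamma_i).
\]
As $j\leq2a$, every entry of the determinant is integral at $\fq$. Hence so is $\Theta(\boldsymbol\gamma)$.

At all other primes $\fq$ we use Lemma~\ref{lemma:divisible}, together with the identity $\prod_i(s_t-\gamma_i)=\pm p_t\Nm\fc_t$. It follows that $c\,\Theta(\boldsymbol\gamma)$ is an algebraic integer, for some positive integer $c$ depending only on $G$ and $r$.

An automorphism of $\widetilde L$ permutes the pairs $(\theta_i,\gamma_i)$, so it changes $\Theta(\boldsymbol\gamma)$ at most by a sign. Therefore $c^2\Theta(\boldsymbol\gamma)^2\in\Z$.
\end{proof}

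\subsection{The size of the determinant}
\begin{lemma}\label{lemma:upper}
If $r$ is sufficiently large in terms of $m$, then $\Theta(\boldsymbol\gamma)\ll_rP^{-1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:divisible}, $\Theta$ is holomorphic on a neighbourhood of the product of the annuli
\[
c_1P/i\leq|z_i|\leq ic_2P\qquad(1\leq i\leq m),
\]
since $|s_t|\leq K\leq P^{2/3}$. This product contains $\boldsymbol\gamma$ by~\eqref{eq:balanced}. By the maximum principle in each variable, it suffices to bound $\Theta(\mathbf z)$ when every $z_i$ is on the boundary of its annulus. Then $|z_i|\asymp P$, and $|z_i-z_{i'}|\gg P$ for $i\neq i'$.

Expanding $(1-s/z_i)^{-j}$ gives
\[
\phi_{i,a,j}(s,u,v)=P^{-j}\sum_{b=0}^r\sum_{h\geq0}c_{b,h}\,u^bv^{r-b}\left(\frac sP\right)^h,\qquad|c_{b,h}|\leq C^{h+1}.
\]
Here $C$ depends on $G$ and $r$, and the $c_{b,h}$ depend on the column but not on the row. Set $w_{b,h}=P^{\xi b}(CK/P)^h$ if $\nu=1$, and $w_{b,h}=P^{\xi r}(CK/P)^h$ if $\nu=2$. The Cauchy--Binet formula gives
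\[
\Delta(\mathbf z)\ll_r P^{-J}\Sigma,\qquad \Sigma\coloneqq\sum_I\prod_{(b,h)\in I}w_{b,h},
\]
where $I$ runs over sets of $R$ distinct pairs $(b,h)$, and
\[
J\coloneqq m\sum_{a=1}^r\sum_{j=1}^{2a}j=\frac23mr^3+O(r^2).
\]
The constants in the terms $O(r^2)$, here and below, depend only on $m$. Since $J+\binom m2e=\frac13m(m+1)r^3+O(r^2)$, we obtain
\begin{equation}\label{eq:Theta}
\Theta(\mathbf z)\ll_rP^{-\frac13m(m+1)r^3+O(r^2)}\,\Sigma .
\end{equation}

For any $T>0$ we have $\Sigma\leq T^R\prod_{b,h}(1+w_{b,h}/T)$. If $\nu=1$, take $T=1$. Then $w_{b,h}=C^hP^{\xi b-h/2}$, so $\Sigma\ll_rP^E$ with
\[
E=\sum_{b=0}^r\ \sum_{0\leq h\leq2\xi b}\Big(\xi b-\frac h2\Big)=\frac13\xi^2r^3+O(r^2).
\]
If $\nu=2$, take $T=P^{\xi r-mr/3}$. Then $w_{b,h}/T=C^hP^{(mr-h)/3}$, so $\Sigma\ll_rP^E$ with
\[
E=R\Big(\xi r-\frac{mr}3\Big)+(r+1)\sum_{h=0}^{mr}\frac{mr-h}3=\Big(m\xi-\frac{m^2}6\Big)r^3+O(r^2).
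\]
Inserting these in~\eqref{eq:Theta}, the coefficient of $r^3$ in the exponent of $P$ is
\[
\frac{(m+\frac13)^2-m(m+1)}3=\frac{1-3m}{27}
\quad\text{or}\quad
\frac{m^2}2+\frac m4-\frac{m^2}6-\frac{m(m+1)}3=-\frac m{12}
\]
respectively. Both are negative.
\end{proof}

We fix such an $r$.

\begin{lemma}\label{lemma:aux}
There is a non-zero $\Phi\in\Z[s,x]$, of degree $O(1)$ and with coefficients of size $P^{O(1)}$, which vanishes at the pair $(s,x)$ for every $s\in\cS$.
\end{lemma}
\begin{proof}
Take $\mathbf z=\boldsymbol\gamma$. As $P$ is large, Lemmas~\ref{lemma:lower} and~\ref{lemma:upper} show that the matrix of values of the $\phi_{i,a,j}$, with rows indexed by $\cS$, has rank less than $R$. So some non-trivial linear combination of the $\phi_{i,a,j}$ vanishes at all our triples $(s,u,v)$. It is not identically zero, by uniqueness of partial fractions in $s$.

Multiplying by $\prod_i(s-\gamma_i)^{2r}$ gives a non-trivial linear relation among the monomials $s^hu^bv^{r-b}$, with $h\leq2mr$ and $b\leq r$, that holds at all the triples. These monomials take integer values of size $P^{O(1)}$. By Cramer's rule there is such a relation with integer coefficients of size $P^{O(1)}$. Dividing it by $v^r$ gives $\Phi$.
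\end{proof}

\section{Points on the auxiliary curves}\label{sec:curves}
The irreducible factors of $\Phi$ in $\Z[s,x]$ again have coefficients of size $P^{O(1)}$, by Gelfond's inequality. A factor not involving $x$ accounts for $O(1)$ elements of $\cS$. We separate the others according to their degree in $x$.

\subsection{Factors of degree at least two}
The next lemma is a known quantitative form of Hilbert's irreducibility theorem; compare~\cite{Walkowiak}. We include a short proof following~\cite{BP}.

\begin{lemma}\label{lemma:Hilbert}
Let $1\leq K\leq P$. Let $\Phi\in\Z[s,x]$ be irreducible over $\Q$, with total degree at most $k$ and coefficients at most $P^k$ in absolute value. Suppose that $\deg_x\Phi\geq2$. Then the number of integers $|s|\leq K$ for which $\Phi(s,x)$ has a rational root is $\ll_{k,\epsilon}K^{1/2}P^\epsilon$.
\end{lemma}
\begin{proof}
We may assume that $P$ is large. Let $a(s)$ be the leading coefficient of $\Phi$ in $x$. Then $z=a(s)x$ satisfies a monic equation over $\Z[s]$, which is irreducible over $\Q(s)$ and has degree at least $2$. For $s\in\Z$ its rational roots are integers. For complex $s\ll K$ all its roots have size $P^{O(1)}$.

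The discriminant of this equation has $O(1)$ complex zeros. Apart from $O(1)$ integers, we can cover $[-K,K]\cap\Z$ by $O(\log2K)$ intervals $I$ of length $|I|\leq K$, such that the disc of radius $2|I|$ about the centre of $I$ contains none of the zeros. The roots are holomorphic on that disc. Fix $I$ and one root $z(s)$, and cut $I$ into $M=\lceil K^{1/2}P^\epsilon\rceil$ equal pieces.

Take $2J$ integers $s_1,\dots,s_{2J}$ in one piece, with $z(s_t)\in\Z$. The functions
\[
(s-s_1)^j,\qquad (s-s_1)^jz(s)\qquad(0\leq j<J)
\]
have an integer determinant at these points. Expand them in powers of $(s-s_1)/|I|$. By Cauchy's estimates and the Cauchy--Binet formula, the determinant is
\[
\ll_JK^{J(J-1)}P^{O(J)}M^{-J(2J-1)}\leq P^{O(J)-\epsilon J(2J-1)}.
\]
So it vanishes once $J$ is large in terms of $k$ and $\epsilon$. All the integers $s$ in the piece with $z(s)\in\Z$ therefore satisfy one relation $A(s)+B(s)z(s)=0$, where $A,B\in\Q[s]$ have degree less than $J$ and are not both zero. By irreducibility and B\'ezout's theorem, there are $O(1)$ such integers.
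\end{proof}

\subsection{Factors of degree one}
The graph of a rational function can have a rational point above every $s$, so here we need to use~\eqref{eq:square} again. The argument is modelled on the use of the Wronskian in the Mason--Stothers theorem.

\begin{lemma}\label{lemma:classes}
Let $A\in\Z[s]$ have degree at most $k$, where $k\geq1$, and let $q$ be a power of a prime $\ell$. The solutions of $A(s)\equiv0\bmod q$ form a union of at most $k$ residue classes, each modulo some divisor of $q$.
\end{lemma}
\begin{proof}
We may assume that $A$ is not constant. Let $s\neq s'$ be solutions that have the same nearest root $\alpha\in\overline{\Q}_\ell$ of $A$, with $|s'-\alpha|_\ell\leq|s-\alpha|_\ell$. If an integer $s''$ satisfies $|s''-s|_\ell\leq|s-\alpha|_\ell$, then it is at least as close as $s$ to every root of $A$, so it is a solution. These $s''$ form a residue class containing $s$ and $s'$. Hence the solution set contains at most $k$ maximal residue classes modulo powers of $\ell$.
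\end{proof}

\begin{lemma}\label{lemma:graph}
Let $A,B\in\Z[s]$ be coprime in $\Q[s]$, with $B\neq0$. Suppose that they have degree at most $k=O(1)$ and coefficients of size $P^{O(1)}$. Then
\[
\#\{s\in\cS:A(s)=xB(s)\}\ll P^\epsilon\left(1+\frac{X^\nu}Y\right).
\]
\end{lemma}
\begin{proof}
The ideal $(A,B)$ of $\Z[s]$ contains a non-zero integer $\rho$ of size $P^{O(1)}$. For each $s$ that we count,
\[
(A(s),B(s))=d\,(u,v)\qquad\text{for some integer }d\mid\rho .
\]
Put $\Psi=A-\theta B$, which is not zero since $\theta\notin\Q$. Then $\ord_\fp\Psi(s)\geq2$ and $\ord_\fp(s-\gamma)=1$, so
\[
\Psi(\gamma)+\Psi'(\gamma)(s-\gamma)\equiv0\bmod\fp^2 .
\]
Thus $\fp$ divides $\Psi(\gamma)$, and if $\Psi(\gamma)=0$ then $\fp$ divides $\Psi'(\gamma)$. Both numbers have bounded denominator and norm of size $P^{O(1)}$. Unless they both vanish, there are $O(1)$ possible $\fp$, and we are done.

Suppose then that $\Psi(\gamma)=\Psi'(\gamma)=0$. In particular $A/B$ is not constant. So
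\[
W\coloneqq A'B-AB'=\Psi'B-\Psi B'
\]
is a non-zero polynomial in $\Z[s]$ that vanishes at $\gamma$. It follows that $p\mid W(s)$. We discard the $O(1)$ values of $s$ with $W(s)=0$ or $p\mid\rho$.

There are $O(P^\epsilon)$ choices of $d$. By Lemma~\ref{lemma:classes}, the integers $s$ with $d\mid A(s)$ and $d\mid B(s)$ form at most $k^{2\omega(d)}\ll P^\epsilon$ residue classes. Fix $d$ and one such class, and write its elements as $s=s_0+qt$. The polynomials
\[
a(t)=A(s_0+qt)/d,\qquad b(t)=B(s_0+qt)/d
\]
are integer-valued, so $k!\,a$ and $k!\,b$ have integer coefficients. Also $a'b-ab'=qW(s)/d^2$ and $p\nmid d$. At each $t$ that we count, $k!^2(a'b-ab')$ is therefore a non-zero multiple of $p$, and
\begin{equation}\label{eq:Wronskian}
|a'(t)b(t)-a(t)b'(t)|\gg Y.
\end{equation}

The real $t$ with $|a(t)|\leq X$ and $|b(t)|\leq X^{\nu-1}$ form $O(1)$ compact intervals, and these contain all the $t$ that we count. On an interval of length $l>0$, Markov's inequality for polynomials gives $a'\ll X/l$ and $b'\ll X^{\nu-1}/l$. If~\eqref{eq:Wronskian} holds somewhere on the interval, then $l\ll X^\nu/Y$. So the interval contains $O(1+X^\nu/Y)$ integers.
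\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Lemmas~\ref{lemma:aux},~\ref{lemma:Hilbert} and~\ref{lemma:graph} give $\#\cS\ll P^\epsilon(K^{1/2}+X^\nu/Y)$. We multiply by the number of groups~\eqref{eq:segments} and recall that $K=Y^{2\delta}$. The total is
\[
\ll Y^\epsilon\big(Y^{1-\delta}+X^\nu Y^{-2\delta}\big).
\]
By~\eqref{eq:Yrange} we have $Y^2\geq X^\nu$, so $X^\nu Y^{-2\delta}\leq X^{\nu(1-\delta)}$.
\end{proof}

\section{Large square divisors}\label{sec:squares}
For the rest of the paper we assume the $abc$ conjecture. It is used only through the following consequence, in which $\rad$ denotes the product of the distinct prime factors.

\begin{theorem}[Elkies~\cite{Elkies}, Langevin~\cite{Langevin}; see also~\cite{Gabc}]\label{thm:EL}
Assume the $abc$ conjecture. If $F\in\Z[U,V]$ is a separable binary form, then
\[
\rad F(u,v)\gg\max\{|u|,|v|\}^{\deg F-2-\epsilon}
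\]
for all coprime integers $u,v$ with $F(u,v)\neq0$.
\end{theorem}

Let $F$ be a separable form of degree $n$ whose irreducible factors have degree at most $m$. When $\nu=1$ we assume that $V\nmid F$, which loses nothing as $v=1$. From now on we omit the zeros of $F$ from $\X_\nu$, and write
\[
F(u,v)=D(x)y(x)^2,\qquad D(x)\text{ squarefree},\quad y(x)\in\Z_{>0}.
\]
Apply Theorem~\ref{thm:EL} to $VF$ if $\nu=1$, and to $F$ if $\nu=2$. This gives
\[
H(x)^{n-\nu-\epsilon}\ll|D(x)|\,y(x)\ll H(x)^n/y(x).
\]
Therefore, as in~\cite{Gabc,Gtwists},
\begin{equation}\label{eq:abc}
y(x)\ll H(x)^{\nu+\epsilon},\qquad |D(x)|\gg H(x)^{n-2\nu-\epsilon}.
\end{equation}

\begin{lemma}\label{lemma:squares}
For all $X,Y\geq1$, we have
\[
\#\{x\in\X_\nu(X):y(x)>Y\}\ll X^\nu Y^{-1+\epsilon}+X^{\nu(1-\delta)+\epsilon}.
\]
\end{lemma}
\begin{proof}
Put $Z=X^\nu$, which we may assume to be large. By Lemma~\ref{lemma:trivial}, the stated bound holds for those $x$ such that $y(x)$ has a divisor $d$ with $\min\{Y,Z^\delta\}<d\leq Z^{1-\delta}$.

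For any other $x$ that we count, $y(x)$ exceeds $Z^{1-\delta}$ and has no divisor in $(Z^\delta,Z^{1-\delta}]$. If all its prime factors were at most $Z^\delta$, it would have a divisor in $(Z^\delta,Z^{2\delta}]$. This is impossible as $\delta\leq\frac13$. So $y(x)$ has a prime factor $p>Z^{1-\delta}$, and $p\ll Z^{1+\epsilon}$ by~\eqref{eq:abc}.

A large prime divides $G(u,v)$ for at most one irreducible factor $G$ of $F$. Hence $p^2\mid G(u,v)$ for some $G$. Now apply Theorem~\ref{thm:primes} in dyadic ranges of $p$, noting that $\delta_\nu(\deg G)\geq\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqfree}]
The count equals $\sum_{x\in\X_\nu(X)}\sum_{d\mid y(x)}\mu(d)$. Take $Y=X^{\nu\delta}$. By Lemma~\ref{lemma:squares} and the divisor bound, the terms with $d>Y$ contribute $O(X^{\nu(1-\delta)+\epsilon})$.

For $d\leq Y$, we count points in the lattices of Lemma~\ref{lemma:trivial}, using M\"obius inversion for the coprimality when $\nu=2$. This gives
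\[
\#\{x\in\X_\nu(X):d^2\mid F(u,v)\}=\varrho(d)X^\nu+O(X^{\nu-1+\epsilon}),
\]
where $\varrho(d)\ll d^{-2+\epsilon}$ is independent of $X$. The error terms add up to $O(X^{\nu-1+\nu\delta+\epsilon})$, which is acceptable because $2\nu\delta\leq1$ for $m\geq2$. The result follows with $c_{F,\nu}=\sum_{d\geq1}\mu(d)\varrho(d)$.
\end{proof}

\section{Contribution from points of large height}\label{sec:tail}
We return to the twists~\eqref{eq:twist}. Put $n=\deg f$ if $\nu=1$. If $\nu=2$, assume that $g\geq2$ and put $n=2g+2$. In both cases $n\geq3\nu$, and
\[
F(U,V)\coloneqq V^nf(U/V)
\]
satisfies the assumptions of Section~\ref{sec:squares}. The points of $C_D^*(\Z)$ (for $\nu=1$) or $C_D^*(\Q)$ (for $\nu=2$) correspond two-to-one to the $x\in\X_\nu$ with $D(x)=D$.

\begin{lemma}\label{lemma:tail}
For all $N,\Lambda\geq1$, we have
\[
\#\{x\in\X_\nu:|D(x)|\leq N,\ H(x)>\Lambda N^{\frac1n}\}\ll\Lambda^{-\frac14}N^{\frac\nu n}+N^{\frac{\nu(1-\delta)}{n-2\nu}+\epsilon}.
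\]
\end{lemma}
\begin{proof}
Consider the points with $X<H(x)\leq2X$, where $X=\lambda N^{1/n}$ and $\lambda\in\{\Lambda,2\Lambda,4\Lambda,\dots\}$. By~\eqref{eq:abc}, we may assume that $X\ll N^{1/(n-2\nu)+\epsilon}$. Put $\tau=\lambda^{-n/3}$. By Lemma~\ref{lemma:squares}, the points with $y(x)>1/\tau$ number
\begin{equation}\label{eq:dyadic}
\ll X^\nu\tau^{1-\epsilon}+X^{\nu(1-\delta)+\epsilon}.
\end{equation}

The other points satisfy $|F(u,v)|\leq N\tau^{-2}=\tau X^n$. We claim that there are $O(\tau X^\nu+1)$ of them. This is trivial if $\tau\gg1$, so suppose that $\tau$ is small. If $\nu=1$, then $|F(u,1)|\gg X^n$ unless $X\ll1$, and the claim follows. If $\nu=2$, then as $F$ is separable, $(u,v)$ makes an angle $O(\tau)$ with one of the real lines on which $F$ vanishes. The triangle argument of Lemma~\ref{lemma:trivial} shows that such a sector contains $O(\tau X^2+1)$ of our pairs. So~\eqref{eq:dyadic} bounds all the points in the dyadic range.

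Summed over $\lambda$, the second term of~\eqref{eq:dyadic} gives the second term in the lemma. The first term is $\ll N^{\nu/n}\lambda^{\nu-n/3+\epsilon}$. If $n>3\nu$, its sum is $O(\Lambda^{-1/4}N^{\nu/n})$. If $n=3\nu$, its sum is $O(N^{1/3+\epsilon})$, which is absorbed by the second term $N^{1-\delta+\epsilon}$.
\end{proof}

There are $O(N^{\nu/n})$ points with $H(x)\leq N^{1/n}$. So Lemma~\ref{lemma:tail} with $\Lambda=1$ proves the two upper bounds in Theorem~\ref{thm:main}.

\section{Counting the twists}\label{sec:count}
Assume now that $n>8m$ if $\nu=1$, and that $n>12m$ if $\nu=2$. This says that $\delta>2\nu/n$, or equivalently
\begin{equation}\label{eq:threshold}
\frac{\nu(1-\delta)}{n-2\nu}<\frac\nu n .
\end{equation}

\subsection{The number of points}
We allow some extra congruence conditions, which are needed for Corollary~\ref{cor:Weierstrass}.

\begin{definition}
A set $\cT\subseteq\X_\nu$ is admissible if
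\begin{enumerate}
\item $\#(\cT\cap\X_\nu(X))\gg X^\nu$ for all large $X$; and
\item for every $k\geq1$ there is a modulus $q$ such that, among the $x$ with $y(x)=k$, membership of $\cT$ depends only on $(u,v)$ modulo $q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:points}
If $\cT$ is admissible, then there is a constant $\kappa(\cT)>0$ such that
\[
\#\{x\in\cT:|D(x)|\leq N\}\sim\kappa(\cT)N^{\frac\nu n}.
\]
\end{lemma}
\begin{proof}
Identify $x$ with $u\in\R$ if $\nu=1$, and with $(u,v)\in\R\times\R_{>0}$ if $\nu=2$. Say that a subset of $\X_\nu$ has density $\rho$ if, for every bounded Jordan measurable set $\mathcal B$ in this space, it has $(\rho\vol\mathcal B+o(1))T^\nu$ elements in $T\mathcal B$ as $T\to\infty$. A subset defined by congruence conditions on $(u,v)$ to a fixed modulus has a density.

Fix $k$, and let $w\geq k$ be an integer. The condition $\gcd(y(x),w!)=k$ is a congruence condition modulo $w!^2$. It agrees with the condition $y(x)=k$ unless $y(x)>w$. By Lemma~\ref{lemma:squares},
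\begin{equation}\label{eq:ytail}
\limsup_{X\to\infty}X^{-\nu}\,\#\{x\in\X_\nu(X):y(x)>w\}\ll w^{-\frac12}.
\end{equation}
Letting $w\to\infty$, we see that $\{x\in\cT:y(x)=k\}$ has a density $\rho_k$. By~\eqref{eq:ytail} and the first condition on $\cT$, some $\rho_k$ is positive.

Let $\Omega=\{U:|F(U,0)|\leq1\}$ if $\nu=1$, and $\Omega=\{(U,V):V>0,\ |F(U,V)|\leq1\}$ if $\nu=2$. When $y(x)=k$, the condition $|D(x)|\leq N$ says that $|F(u,v)|\leq k^2N$. Up to $O(1)$ exceptions, this means that $x$ lies in $(k^2N)^{1/n}\Omega$. Using~\eqref{eq:ytail} again, we find that for fixed $\Lambda$,
\[
\#\{x\in\cT:|D(x)|\leq N,\ H(x)\leq\Lambda N^{\frac1n}\}=(\kappa_\Lambda+o(1))N^{\frac\nu n},
\]
where
\[
\kappa_\Lambda=\sum_{k\geq1}\rho_k\vol\big(k^{2/n}\Omega\cap[-\Lambda,\Lambda]^\nu\big).
\]
By Lemma~\ref{lemma:tail} and~\eqref{eq:threshold}, the points of greater height contribute $(O(\Lambda^{-1/4})+o(1))N^{\nu/n}$. Hence $\kappa_\Lambda$, which increases with $\Lambda$, is bounded. The lemma follows with
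\[
\kappa(\cT)=\lim_{\Lambda\to\infty}\kappa_\Lambda=\vol(\Omega)\sum_{k\geq1}\rho_kk^{\frac{2\nu}n}.\qedhere
\]
\end{proof}

\subsection{Points on the same twist}
Let $\Gamma_1$ be the group of maps $x\mapsto\pm x+b$, with $b\in\Z$, that leave $f$ unchanged. Let $\Gamma_2\subset\PGL_2(\Q)$ consist of the classes of matrices $M$ such that $F\circ M=c^2F$ for some $c\in\Q^\times$. This does not depend on the scaling of $M$, as $n$ is even when $\nu=2$.

The group $\Gamma_\nu$ permutes the zeros of $F$ faithfully, so it is finite. Outside a finite set it acts freely on $\X_\nu$, and it preserves $D(x)$. We show that other coincidences are rare. For $\nu=2$ we follow Heath-Brown's treatment of the values of a binary form in~\cite{HB}, and use the following bound.

\begin{theorem}[{Heath-Brown~\cite[Theorem~10]{HB}}]\label{thm:HB}
On a smooth surface of degree $n\geq3$ in $\mathbb P^3$ over $\Q$, the number of rational points of height at most $X$ that lie on no line of the surface is $O(X^{\frac43+\frac{16}{9n}+\epsilon})$.
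\end{theorem}

\begin{lemma}\label{lemma:pairs}
Fix $c\in\Q^\times$. The number of pairs $x,x'\in\X_\nu(X)$ with $F(u,v)=c^2F(u',v')$ and $x'\notin\Gamma_\nu x$ is $o(X^\nu)$.
\end{lemma}
\begin{proof}
Suppose that $\nu=1$, and factorise $f(x)-c^2f(x')$ over $\Q$. The leading form of each factor divides $x^n-c^2x'^n$, so the degree of the factor equals its degree in $x'$. By Lemma~\ref{lemma:Hilbert}, the non-linear factors contribute $O(X^{1/2+\epsilon})$ pairs. A linear factor gives $x'=ax+b$, with $f(x)=c^2f(ax+b)$ identically. This map permutes the roots of $f$, so it has finite order and $a=\pm1$. Comparing leading coefficients gives $c^2=1$. If the line contains an integral point, then $b\in\Z$ and the map lies in $\Gamma_1$.

Suppose that $\nu=2$. The surface $F(U,V)=c^2F(U',V')$ is smooth, so by Theorem~\ref{thm:HB} we only need to consider points on its lines. There are finitely many lines, and one that is not defined over $\Q$ has at most one rational point.

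Take a line over $\Q$ on which $F(U,V)$ does not vanish identically. If $U,V$ are linearly independent on it, then $F(U,V)$ is separable there, which forces $U',V'$ to be independent too. The line is then the graph of a matrix representing an element of $\Gamma_2$. The same holds with the two pairs of variables exchanged. Otherwise $U,V$ are multiples of a linear form $l$ on the line, and $U',V'$ are multiples of a linear form $l'$. The equation makes $l^n$ and $l'^n$ proportional. This is impossible, because $l$ and $l'$ must be independent.
\end{proof}

\begin{lemma}\label{lemma:twists}
Let $\cT$ be admissible, and stable under $\Gamma_\nu$ outside a finite set. Then
\[
\#\{D\in\D_N:D=D(x)\text{ for some }x\in\cT\}\sim\frac{\kappa(\cT)}{\#\Gamma_\nu}N^{\frac\nu n}.
\]
\end{lemma}
\begin{proof}
All but $O(1)$ of the values $D$ are taken at least $\#\Gamma_\nu$ times on $\cT$. So Lemma~\ref{lemma:points} gives the upper bound.

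For the lower bound, fix $\eta>0$. By Lemma~\ref{lemma:tail} and~\eqref{eq:ytail}, we can choose $\Lambda$ and then $w$ so that, for large $N$, all but $\eta N^{\nu/n}$ of the points counted in Lemma~\ref{lemma:points} satisfy
\[
H(x)\leq\Lambda N^{\frac1n},\qquad y(x)\leq w.
\]
If two such points have $D(x)=D(x')$, then $F(u,v)=c^2F(u',v')$, where $c=y(x)/y(x')$ lies in a fixed finite set. By Lemma~\ref{lemma:pairs}, after removing $o(N^{\nu/n})$ further points, each value of $D$ is taken at most $\#\Gamma_\nu$ times. Now let $\eta\to0$.
\end{proof}

Taking $\cT=\X_\nu$ in Lemma~\ref{lemma:twists} completes the proof of Theorem~\ref{thm:main}, with $\kappa_f=\kappa(\X_1)/\#\Gamma_1$ and $\kappa_f'=\kappa(\X_2)/\#\Gamma_2$.

\subsection{Integral points on Weierstrass models}
\begin{proof}[Proof of Corollary~\ref{cor:Weierstrass}]
Take $\nu=2$. Dividing the first coordinate by $D$, we see that the model in the corollary has a non-trivial integral point exactly when $D=D(x)$ for some $x=u/v$ with $v\mid D$. As $f$ is monic of odd degree, $F(u,v)$ is $v$ times an integer coprime to $v$. So $v\mid D(x)$ if and only if $v$ is squarefree. We therefore need to count the values of $D(x)$ on
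\[
\cT=\{x\in\X_2:\sigma x\text{ has squarefree denominator for some }\sigma\in\Gamma_2\}.
\]
This set is stable under $\Gamma_2$. It contains all fractions in $\X_2$ with squarefree denominator, so it satisfies the first condition for admissibility.

For the second, represent $\sigma$ by an integer matrix $M$ with $F\circ M=c^2F$, and write $\sigma x=u'/v'$. Then $M(u,v)=d\,(u',v')$ for some $d\mid\det M$. If $y(x)=k$, then $y(\sigma x)=|c|k|d|^{-n/2}\leq|c|k$. A prime $\ell$ with $\ell^2\mid v'$ divides $y(\sigma x)$. So whether $v'$ is squarefree depends only on $(u,v)$ modulo $\det M\prod_{\ell\leq|c|k}\ell^2$. Thus $\cT$ is admissible, and Lemma~\ref{lemma:twists} applies.
\end{proof}

\end{document}
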